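\documentclass[a4paper,12pt]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\AHG}{\mathcal{A}_{\mathrm{HG}}}
\newcommand{\AEHG}{\mathcal{A}_{\mathrm{EHG}}}
\newcommand{\HG}{{}_2F_1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary approach to extended hypergeometric L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Kyprianou, Pardo and Watson on the
existence, Wiener--Hopf factorisation and L\'evy measure of extended
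hypergeometric L\'evy processes. The beta integral and one partial fraction
identity exhibit the Laplace exponent as a sum of compound Poisson
exponents. Liouville's theorem, applied to a bounded function, then
identifies the ladder heights. We also correct the original assertion about
the lifetime in two boundary cases.

\medskip\noindent
\textit{Keywords and phrases:} hypergeometric L\'evy processes,
Wiener--Hopf factorisation, ladder heights, partial fractions.

\noindent
\textit{MSC 2020 classification:} 60G51, 60E10.
\end{abstract}

\section{Introduction}

Most first passage problems for a L\'evy process can be answered in terms of
its Wiener--Hopf factors, but these are rarely explicit when the process
jumps in both directions. The hypergeometric processes \cite{KKPvS,KP} are an
important exception. They, and their successive enlargements
\cite{KPW,HK,KPV}, arise when the Lamperti transform is applied to processes
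built from stable ones.

In this note we return to the main result of Kyprianou, Pardo and Watson
\cite[Proposition 1]{KPW}, which constructs the extended hypergeometric
class. We prove it by a direct calculation, which uses no theory of special
classes of subordinators or of L\'evy processes.

\medskip\noindent
Let us begin with the setting and the earlier proofs. Our L\'evy processes
may be killed at an independent exponential time. The Laplace exponent $\psi$
of such a process $\xi$ is defined by $\EE[e^{z\xi_t}]=e^{t\psi(z)}$ for
$z\in\iu\RR$, the expectation being restricted to survival. For a
subordinator $H$ we use the convention $\EE[e^{-zH_t}]=e^{-tk(z)}$, $\Re
z\ge0$. Kuznetsov and Pardo \cite{KP} studied the exponents
\begin{equation}\label{e:psi}
  \psi(z)=-\frac{\Gamma(1-\beta+\gamma-z)}{\Gamma(1-\beta-z)}\,
  \frac{\Gamma(\hat\beta+\hat\gamma+z)}{\Gamma(\hat\beta+z)}
\end{equation}
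with parameters in
$\AHG=\{\beta\le1,\ \hat\beta\ge0,\ \gamma,\hat\gamma\in(0,1)\}$. There the
two gamma quotients are the Wiener--Hopf factors. In the extended class one
has $\beta\ge1$ and $\hat\beta\le0$, and the quotients must exchange a linear
factor.

The proof in \cite{KPW} builds the candidate factors from special Bernstein
functions, using conjugation and two further transformations. It obtains the
process from Vigon's theorem of philanthropy \cite{Vig}, and the L\'evy
measure from the theory of meromorphic processes \cite{KKP}. Horton and
Kyprianou \cite{HK}, who treat further parameter ranges, replace the first
step by a lemma on interlacing products and keep the other two. A quicker
route by citation is to check that the factors are complete Bernstein
functions and to apply the theory of Rogers \cite{Rog} and Kwa\'snicki
\cite{Kwa}. This rests on the integral representations of Nevanlinna--Pick
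functions, and leaves the density to be computed. Complete Bernstein
functions also underlie the double hypergeometric class \cite{KPV}.

One must also know that the candidate factors really describe the ladder
heights. For killed processes the uniqueness of the factorisation is
classical, and follows from Liouville's theorem together with growth
estimates \cite[Theorem 1(f)]{Kuz}. For general unkilled processes it was
proved by D\"oring, Savov, Trottner and Watson \cite{DSTW}, by means of
tempered distributions and renewal theory.

Our proof uses none of these results. Each candidate factor is a positive
combination of functions $(z+a)/(z+\rho)$ with $0\le a\le\rho$. When the two
series are multiplied, each term of $\psi$ is a compound Poisson exponent
with exponential jumps on either side, and summing gives the process and its
density at once. The series are instances of the standard Stieltjes
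representation of complete Bernstein functions, and this step can be seen as
an explicit form of the product results in \cite{Rog,Vig,Kwa}. For the ladder
heights we glue quotients of factors along the imaginary axis, as in the
classical proof. The glued function omits a half-line, so no growth estimate
is needed. We have not seen this last observation used for the purpose
before.

\medskip\noindent
From probability we take only the following textbook facts.
\begin{enumerate}[(A)]
\item \emph{The L\'evy--Khintchine formula and its consequences}
(\cite[Chapter I]{Ber}, \cite[Theorem 7.2]{Kyp}). Let $q\ge0$ and
$\mu\in\RR$, and let $\pi\ge0$ satisfy $0<\int x^2\pi(x)\,\dd x<\infty$. Then
\[
  \psi(z)=-q+\mu z+\int_\RR(e^{zx}-1-zx)\pi(x)\,\dd x
\]
is the exponent of a L\'evy process with killing rate $q$, L\'evy density
$\pi$ and no Gaussian part. It has bounded variation if and only if
$\int|x|\pi(x)\,\dd x<\infty$, and its drift is then
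$\lim_{\theta\to\infty}\psi(\iu\theta)/(\iu\theta)$. If $q=0$, it tends to
$+\infty$, tends to $-\infty$ or oscillates according as its mean $\mu$ is
positive, negative or zero.
\item \emph{Existence of the Wiener--Hopf factorisation}
(\cite[Theorem 6.15]{Kyp}). If $\xi$ is not a (possibly killed) compound
Poisson process, then its ascending and descending ladder height processes
are possibly killed subordinators. With local times suitably normalised,
their exponents $k,\hat k$ satisfy $\psi(z)=-k(-z)\hat k(z)$ on $\iu\RR$.
Rescaling the local times multiplies $k$ and $\hat k$ by arbitrary positive
constants.
\end{enumerate}

Section 2 contains the statement and its proof. In section 3 we note that the
same argument covers $\AHG$, and that it yields a short proof of the
uniqueness theorem of \cite{DSTW}.

\section{The extended hypergeometric class}

The parameter set introduced in \cite{KPW} is
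\[
  \AEHG=\bigl\{\beta\in[1,2],\ \hat\beta\in[-1,0],\
  \gamma,\hat\gamma\in(0,1);\
  1-\beta+\hat\beta+\min(\gamma,\hat\gamma)\ge0\bigr\}.
\]
Write $\eta=1-\beta+\gamma+\hat\beta+\hat\gamma$ and
\[
  \kappa(z)=(z-\hat\beta)
    \frac{\Gamma(1-\beta+\gamma+z)}{\Gamma(2-\beta+z)},
  \qquad
  \hat\kappa(z)=(z+\beta-1)
    \frac{\Gamma(\hat\beta+\hat\gamma+z)}{\Gamma(1+\hat\beta+z)}.
\]
Removable singularities are always filled in. In particular,
$\HG(\cdot,\cdot;c;\cdot)/\Gamma(c)$ is defined at $c=0$ by continuity, where
$\HG$ is the Gauss hypergeometric function.

The following is \cite[Proposition 1]{KPW}, with a necessary correction in
part (c) which is explained in Remark~\ref{r:corner}.

\begin{prop}\label{p:main}
For every $(\beta,\gamma,\hat\beta,\hat\gamma)\in\AEHG$, the function
\eqref{e:psi} is the Laplace exponent of a L\'evy process $\xi$ with the
following properties.
\begin{enumerate}[(a)]
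\item Its Wiener--Hopf factorisation is $\psi(z)=-\kappa(-z)\hat\kappa(z)$.
That is, for a suitable normalisation of local times, $\kappa$ and
$\hat\kappa$ are the exponents of its ascending and descending ladder height
processes.
\item Its L\'evy density is
\begin{equation}\label{e:pi}
  \pi(x)=\begin{cases}
  -\dfrac{\Gamma(\eta)\,e^{-(1-\beta+\gamma)x}}
         {\Gamma(\eta-\hat\gamma)\Gamma(-\gamma)}\,
    \HG(1+\gamma,\eta;\eta-\hat\gamma;e^{-x}), & x>0,\\[3ex]
  -\dfrac{\Gamma(\eta)\,e^{(\hat\beta+\hat\gamma)x}}
         {\Gamma(\eta-\gamma)\Gamma(-\hat\gamma)}\,
    \HG(1+\hat\gamma,\eta;\eta-\gamma;e^{x}), & x<0.
  \end{cases}
\end{equation}
\item When $\beta>1$ and $\hat\beta<0$, its killing rate is
\[
  q=\frac{\Gamma(1-\beta+\gamma)}{\Gamma(1-\beta)}\,
    \frac{\Gamma(\hat\beta+\hat\gamma)}{\Gamma(\hat\beta)}>0.
\]
When $(\beta,\hat\beta)$ equals $(1+\gamma,0)$ or $(1,-\hat\gamma)$, it is
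killed at rate $-\Gamma(\hat\gamma)/\Gamma(-\gamma)$ or
$-\Gamma(\gamma)/\Gamma(-\hat\gamma)$, respectively. In all remaining cases
it is unkilled, and
  \begin{enumerate}[(i)]
  \item it tends to $+\infty$ when $\beta>1$ and $\hat\beta=0$;
  \item it tends to $-\infty$ when $\beta=1$ and $\hat\beta<0$;
  \item it oscillates, and belongs to the hypergeometric class, when
  $\beta=1$ and $\hat\beta=0$.
  \end{enumerate}
\item It has no Gaussian part. Its paths have bounded variation if and only
if $\gamma+\hat\gamma<1$, and in that case its drift is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Put $a=-\hat\beta$ and $b=\beta-1$, and for $n\ge0$ let
\[
  \rho_n=\gamma-b+n,\qquad \hat\rho_n=\hat\gamma-a+n.
\]
The constraints in $\AEHG$ say that
\begin{equation}\label{e:constraint}
  0\le a\le\rho_0,\qquad 0\le b\le\hat\rho_0 .
\end{equation}
In particular $a,b<1$ and $\rho_0+\hat\rho_0=\eta>0$. Exchanging $(a,\gamma)$
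with $(b,\hat\gamma)$ exchanges $\kappa$ with $\hat\kappa$ and $\rho_n$ with
$\hat\rho_n$. We define the other hatted quantities below by this symmetry.
From $\Gamma(s+1)=s\Gamma(s)$,
\begin{equation}\label{e:product}
  \psi(z)=-\kappa(-z)\hat\kappa(z)=(z-a)(z+b)g(z),\qquad
  g(z)=\frac{\Gamma(\rho_0-z)\Gamma(\hat\rho_0+z)}
            {\Gamma(1-b-z)\Gamma(1-a+z)}.
\end{equation}

\medskip
We start by expanding the factors. For $s>0$, the beta integral and the
binomial series give
\[
  \frac{\Gamma(s)}{\Gamma(s+1-\gamma)}
  =\frac1{\Gamma(1-\gamma)}\int_0^1t^{s-1}(1-t)^{-\gamma}\,\dd t
  =\sum_{n\ge0}\frac{w_n}{s+n},
  \qquad w_n=\frac{(\gamma)_n}{n!\,\Gamma(1-\gamma)}>0,
\]
where $(\gamma)_n=\Gamma(\gamma+n)/\Gamma(\gamma)$. Taking $s=\rho_0+z$, we
obtain for $z>0$
\begin{equation}\label{e:series}
  \kappa(z)=\sum_{n\ge0}w_n\phi_n(z),\qquad
  \phi_n(z)=\frac{z+a}{z+\rho_n},
\end{equation}
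and likewise $\hat\kappa=\sum_m\hat w_m\hat\phi_m$, with
$\hat\phi_m(z)=(z+b)/(z+\hat\rho_m)$. Note that if $\rho_0=0$, then $a=0$ and
$\phi_0\equiv1$; similarly for $\hat\phi_0$. So, if $\varepsilon$ is the
least non-zero number among the $\rho_n$ and $\hat\rho_m$, all the terms are
holomorphic in $\Re z>-\varepsilon$. Since $\sum_nw_n/(n+1)<\infty$, the
series \eqref{e:series} converges absolutely and locally uniformly in this
half-plane, and represents $\kappa$ there. The same holds for $\hat\kappa$.

\medskip
We can now construct the process. Decomposing into partial fractions,
\begin{equation}\label{e:key}
\begin{aligned}
  -\phi_n(-z)\hat\phi_m(z)
  &=\frac{(z-a)(z+b)}{(\rho_n-z)(\hat\rho_m+z)}\\
  &=-1+\frac{(\rho_n-a)\hat\phi_m(\rho_n)}{\rho_n-z}
      +\frac{(\hat\rho_m-b)\phi_n(\hat\rho_m)}{\hat\rho_m+z}.
\end{aligned}
\end{equation}
By \eqref{e:constraint}, the last two numerators are non-negative, and they
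vanish if $\rho_n=0$ or $\hat\rho_m=0$, respectively. Hence, for
$|\Re z|<\varepsilon$, the expression \eqref{e:key} equals
$-1+\int_\RR e^{zx}\pi_{nm}(x)\,\dd x$, where
\[
  \pi_{nm}(x)=\begin{cases}
    (\rho_n-a)\hat\phi_m(\rho_n)\,e^{-\rho_nx}, & x>0,\\
    (\hat\rho_m-b)\phi_n(\hat\rho_m)\,e^{\hat\rho_mx}, & x<0,
  \end{cases}
\]
is non-negative. Define $\pi=\sum_{n,m}w_n\hat w_m\pi_{nm}$. The series
$\psi(z)=-\sum_{n,m}w_n\hat w_m\phi_n(-z)\hat\phi_m(z)$ converges locally
uniformly in the strip $|\Re z|<\varepsilon$, so it may be differentiated
term by term:
\[
  \psi''(z)=\sum_{n,m}w_n\hat w_m\int_\RR x^2e^{zx}\pi_{nm}(x)\,\dd x .
\]
At $z=0$, Tonelli's theorem gives $\int x^2\pi(x)\,\dd x=\psi''(0)<\infty$.
Fubini's theorem then gives $\psi''(z)=\int x^2e^{zx}\pi(x)\,\dd x$ on
$\iu\RR$, and integrating twice,
\[
  \psi(z)=\psi(0)+\psi'(0)z+\int_\RR(e^{zx}-1-zx)\pi(x)\,\dd x,
  \qquad z\in\iu\RR .
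\]
Here $\psi'(0)$ is real and $\psi(0)=-\kappa(0)\hat\kappa(0)\le0$. By (A),
the process $\xi$ exists, and has L\'evy density $\pi$, killing rate
$-\psi(0)$ and no Gaussian part.

To evaluate $\pi(x)$ for $x>0$, sum over $m$ first. This gives
$\pi(x)=\sum_nc_ne^{-\rho_nx}$, where, since $\rho_n+b=\gamma+n$ and
$\rho_n-a=\eta-\hat\gamma+n$,
\begin{equation}\label{e:cn}
  c_n=w_n(\rho_n-a)\hat\kappa(\rho_n)
  =w_n\frac{(\gamma+n)\Gamma(\eta+n)}{\Gamma(\eta-\hat\gamma+n)}
  =-\frac{(1+\gamma)_n\,\Gamma(\eta+n)}
         {\Gamma(-\gamma)\,n!\,\Gamma(\eta-\hat\gamma+n)}.
\end{equation}
This is the power series in the first line of \eqref{e:pi}. The second line
follows by symmetry, and (b) is proved.

\medskip
Next come the ladder heights. Stirling's formula gives
\begin{equation}\label{e:stirling}
  \Gamma(z+u)/\Gamma(z+v)\sim z^{u-v}
  \qquad\text{as }|z|\to\infty,\ \Re z\ge0,
\end{equation}
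so $|\psi(\iu\theta)|\sim|\theta|^{\gamma+\hat\gamma}$. Thus $\psi$ is
unbounded on $\iu\RR$, and $\xi$ is not compound Poisson. By (B), its ladder
height exponents $k,\hat k$ satisfy
\begin{equation}\label{e:two}
  k(z)\hat k(-z)=\kappa(z)\hat\kappa(-z),\qquad z\in\iu\RR .
\end{equation}
Let $D=\{\Re z\ge0\}\setminus\{0\}$. For $z\in D$,
\[
  \Re\phi_n(z)=\frac{|z|^2+(a+\rho_n)\Re z+a\rho_n}{|z+\rho_n|^2}>0,
\]
so $\Re\kappa>0$ on $D$, and similarly $\Re\hat\kappa>0$ on $D$. As exponents
of subordinators, $k$ and $\hat k$ are continuous on $D$, holomorphic in its
interior, and have non-negative real part. They have no zeros in $D$. On the
imaginary axis this follows from \eqref{e:two}. In the interior it follows
from $\Re k(z)\ge k(\Re z)>0$, which holds for any subordinator exponent that
is not identically zero.

By \eqref{e:two}, the function
\[
  E(z)=\begin{cases}
    k(z)/\kappa(z), & z\in D,\\
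    \hat\kappa(-z)/\hat k(-z), & -z\in D,
  \end{cases}
\]
is well defined and continuous on $\CC\setminus\{0\}$, and so holomorphic
there by Morera's theorem. Each value of $E$ is a quotient of two non-zero
numbers with non-negative real part, at least one of which has positive real
part. Therefore $E$ omits $(-\infty,0]$, and its principal square root has
positive real part. It follows that $1/(1+\sqrt E)$ is holomorphic and
bounded by $1$ on $\CC\setminus\{0\}$. Its singularity at $0$ is removable,
and by Liouville's theorem it is constant. So $E\equiv c$, where
$c=k(1)/\kappa(1)>0$. That is, $k=c\kappa$ and $\hat k=\hat\kappa/c$, which
proves (a).

\medskip
For (c), suppose first that $\rho_0,\hat\rho_0>0$. Then $g$ in
\eqref{e:product} is holomorphic at $0$ and $g(0)>0$. The killing rate is
$ab\,g(0)$, which is the stated value of $q$ when $a,b>0$. When $ab=0$, the
process is unkilled with mean $\psi'(0)=(b-a)g(0)$, and (i)--(iii) follow
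from (A); in case (iii) the parameters lie in $\AHG$. If instead $\rho_0=0$,
then $(a,b)=(0,\gamma)$, that is, $(\beta,\hat\beta)=(1+\gamma,0)$. Now
$\kappa(0)=1/\Gamma(1-\gamma)$ and $\hat\kappa(0)=\gamma\Gamma(\hat\gamma)$,
so the killing rate is $-\Gamma(\hat\gamma)/\Gamma(-\gamma)$. The case
$\hat\rho_0=0$ is symmetric.

It remains to finish (d). By \eqref{e:cn} and \eqref{e:stirling},
$c_n\sim Cn^{\gamma+\hat\gamma}$ for some $C>0$. Hence
$\int_0^\infty x\pi(x)\,\dd x=\sum_{n:\rho_n>0}c_n/\rho_n^2$ is finite if and
only if $\gamma+\hat\gamma<1$, and the same is true on the negative
half-line. When $\gamma+\hat\gamma<1$ we also have
$\psi(\iu\theta)/\theta\to0$. An application of (A) completes the proof.
\end{proof}

\begin{rem}\label{r:corner}
In \cite{KPW}, the cases $(\beta,\hat\beta)=(1+\gamma,0)$ and
$(1,-\hat\gamma)$ are included in (i) and (ii), with infinite lifetime. In
these cases, however, a pole cancels the zero of $\psi$ at the origin. For
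example, $(\beta,\gamma,\hat\beta,\hat\gamma)=(\frac32,\frac12,0,\frac12)$
lies in $\AEHG$ and gives
\[
  \psi(z)=\frac{\Gamma(1-z)\Gamma(\frac12+z)}
               {\Gamma(1+z)\Gamma(-\frac12-z)},
  \qquad \psi(0)=-\tfrac12 .
\]
Every other assertion of \cite[Proposition 1]{KPW} holds as stated there.
\end{rem}

\section{Concluding remarks}

The construction of $\xi$ and the identification of its ladder heights relied
on \eqref{e:series} and \eqref{e:constraint}, and not on the particular
values of $a$ and $b$. For parameters in $\AHG$, keep
$\rho_n=1-\beta+\gamma+n$ and $\hat\rho_n=\hat\beta+\hat\gamma+n$, but take
$a=1-\beta$ and $b=\hat\beta$. Then \eqref{e:constraint} still holds, and the
two series sum to the factors of \cite{KP}, so the same argument gives the
existence and factorisation of hypergeometric processes. In both classes, $a$
and $-b$ are the numbers $1-\beta$ and $-\hat\beta$; only their order
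differs.

\medskip\noindent
Passing to logarithms frees the Liouville argument from the strict
inequalities $\Re\kappa>0$ and $\Re\hat\kappa>0$ on the imaginary axis. This
gives a short proof of the following result, whose unkilled case is
\cite[Theorem 1]{DSTW}. It was not needed above.

\begin{prop}
Let $\psi\not\equiv0$ be the Laplace exponent of a L\'evy process. Suppose
that $\psi(z)=-k_j(-z)\hat k_j(z)$ on $\iu\RR$ for $j=1,2$, where $k_j$ and
$\hat k_j$ are exponents of subordinators. Then $k_1=ck_2$ and
$\hat k_1=\hat k_2/c$ for some $c>0$.
\end{prop}

\begin{proof}
The set $Z$ of zeros of $\psi$ on $\iu\RR$ is empty if the process is killed,
and is otherwise a proper closed subgroup. So $Z$ is discrete and symmetric.
On $\{\Re z\ge0\}\setminus Z$, the four exponents are non-zero with
non-negative real part, so their principal logarithms are continuous and have
imaginary parts in $[-\pi/2,\pi/2]$. For $z\in\iu\RR\setminus Z$, the number
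$\log k_j(z)+\log\hat k_j(-z)$ is a logarithm of $-\psi(-z)$ with imaginary
part in $[-\pi,\pi]$. Since $\Re\psi\le0$ on $\iu\RR$, it is the principal
logarithm, and does not depend on $j$. By Morera's theorem,
\[
  L(z)=\begin{cases}
    \log k_1(z)-\log k_2(z), & \Re z\ge0,\\
    \log\hat k_2(-z)-\log\hat k_1(-z), & \Re z\le0,
  \end{cases}
\]
is therefore holomorphic on $\CC\setminus Z$, and $|\Im L|\le\pi$. The
bounded function $e^{\iu L}$ extends to an entire function, and is thus
constant. Hence $L$ is constant, and we take $c=e^{L(1)}$.
\end{proof}

\end{document}
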